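# Counting Efimov Trimers at the Zero-crossing of a Feshbach Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the scattering length $a$ of two bosons is tuned through zero, the leading interaction parameter is the volume $\ell^3=-a^2r_e/2$, with $r_e$ the effective range. We determine what remains of the Efimov spectrum at this point, in a zero-range model with any number $M$ of Feshbach resonances and a momentum cut-off $\Lambda$. We make no adiabatic approximation and include all partial waves. We prove that, at every magnetic field, the number of trimers is given by an integral over the two-body phase shift, with an error of at most $4M+5$. At a zero-crossing the number is at most $(s_0/\pi)\ln(1+\Lambda\ell)+7/2$ for every $M$, where $s_0$ is Efimov's exponent. A broad resonance attains this bound up to an additive constant, so a finite but arbitrarily long Efimov ladder can survive at $a=0$. We also prove that three-body resonances do not accumulate at the three-atom threshold.

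## 1 Introduction

Efimov showed that three identical bosons with resonant short-range forces have infinitely many bound states [1]. Successive energies differ by the factor $e^{2\pi/s_0}\approx515$, where $s_0=1.00624$. For a finite scattering length $a$ and a range $r_0$, he estimated the number of trimers as $(s_0/\pi)\ln(|a|/r_0)$. Evidence for these states was first found in caesium [2], and the subject is reviewed in [3,4]. For short-range potentials, Yafaev proved the existence of the effect and gave finiteness conditions and estimates for the discrete spectrum [5]. Sobolev and Tamura obtained the leading logarithmic asymptotics of the number of states at resonance [6,7].

In experiments $a$ is tuned with Feshbach resonances [8], which also produce zero-crossings where $a$ vanishes and $r_e$ diverges. Zinner asked whether this divergence generates Efimov states [9]. He examined the lowest adiabatic hyperspherical potential of a two-channel model, with the phase shift evaluated at a local momentum, at hyperradii larger than the background scattering length $a_{bg}$. He found no Efimov-like solution and concluded that higher-order terms do not support Efimov physics.

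Other work indicates that more can be said. Narrow resonances were analysed in [10,11], and background scattering was included in [12–14], where [14] discusses the trimers of the background channel. For two overlapping resonances, Yudkin and Khaykovich found numerically a trimer that stays bound through a zero-crossing [15]. Shotan *et al.* identified $\ell=(-a^2r_e/2)^{1/3}$ as the length that describes their loss measurements at $a=0$ [16]. Elastic three-body interactions near zero-crossings were calculated in [17,18]. To our knowledge, none of these works bounds the number of trimers uniformly in the resonance parameters.

In this paper we obtain such bounds from the full three-body integral equation. We enclose it between two local Schrödinger operators that both have the exact Efimov exponent. This gives a counting formula, Eq. (20), for all fields, widths and background scattering lengths, with an explicit bounded remainder. At the zero-crossing of a single resonance the number of trimers is

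$$
N=\frac{s_0}{\pi}\ln\big[1+\Lambda\min(|a_{bg}|,\ell)\big]+O(1),
$$

with a remainder between $-2$ and $7/2$. The corresponding upper bound in terms of $\ell$ alone holds for any number of resonances. We also locate the surviving levels, and we exclude an infinite series of resonances at the three-atom threshold. The absence of an infinite series suggested in [9] is thereby proved for this model, while the broader conclusion about higher-order terms has to be qualified.

## 2 Feshbach Model

We set $\hbar=m=1$, so that a pair with relative momentum $k$ has energy $E=k^2$. The atoms have a zero-range background interaction and are coupled to $M$ closed-channel molecules. There is no direct atom-molecule interaction. The phase shift is

$$
k\cot\delta=-\frac1{a(E)},\qquad a(E)=a_{bg}+\sum_{j=1}^M\frac{\gamma_j}{E-\nu_j},\qquad \gamma_j>0, \tag{1}
$$

where the detunings $\nu_j$ depend on the field and $a=a(0)$. At imaginary momentum $k=i\kappa$ we define

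$$
G(\kappa)=k\cot\delta\,\big|_{k=i\kappa},\qquad F(\kappa)=\kappa+G(\kappa).
$$

Thus $F$ is the inverse scattering amplitude.

The function $1/a(E)$ is rational and has non-negative imaginary part in the upper half plane. Its partial fraction expansion therefore gives

$$
G(\kappa)=G_0+R\kappa^2-\sum_j\frac{w_j}{\kappa^2+\epsilon_j},\qquad R\ge0,\quad w_j>0, \tag{2}
$$

with real $G_0$ and $\epsilon_j$. This is a ratio of polynomials of degree at most $M$ in $\kappa^2$. We use nothing else about $G$, so the limit $|a_{bg}|=\infty$ is included.

The positive zeros of $F$ are the dimers. Let $\kappa_d$ be the largest one, with $\kappa_d=0$ if there is none. Immediately to the right of a pole $F$ tends to $-\infty$, and $F\to+\infty$ as $\kappa\to\infty$. Hence $G$ has no pole above $\kappa_d$, and

$$
G(\kappa)\ge G(K)\ge-K\qquad\text{for }\kappa\ge K\ge\kappa_d,\ K>0. \tag{3}
$$

At a zero-crossing one of the $\epsilon_j$ vanishes. Its residue is $w_j=\ell^{-3}$, where $\ell^3=-a'(0)=\lim(-a^2r_e/2)$. Then $F(0^+)=-\infty$, so $\kappa_d>0$. In this model a zero-crossing always comes with a dimer.

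For $M=1$ we have $\nu=\Delta\mu(B-B_0)$ and $\gamma=a_{bg}\Delta\mu\Delta B=2/|r_{e0}|$. Here $B_0$, $\Delta B$ and $\Delta\mu$ are the position, width and differential magnetic moment of the resonance, and $r_{e0}$ is the effective range on resonance. This is the model of [9]. At its zero-crossing,

$$
G(\kappa)=-\frac1{a_{bg}}-\frac1{\ell^3\kappa^2},\qquad \ell^3=\tfrac12a_{bg}^2|r_{e0}|. \tag{4}
$$

## 3 Effective Potential

Trimers of energy $-K^2$, with $K>\kappa_d$, are the non-zero solutions of the Skorniakov–Ter-Martirosian equation [19,12], $T_K\chi=0$, where

$$
(T_K\chi)(\mathbf p)=F(\kappa)\chi(\mathbf p)-\frac1{\pi^2}\int_{q<\Lambda}\frac{\chi(\mathbf q)\,d^3q}{D}. \tag{5}
$$

Here $\kappa=(K^2+\tfrac34p^2)^{1/2}$ and $D=p^2+q^2+\mathbf p\cdot\mathbf q+K^2$, and $T_K$ acts on $L^2(p<\Lambda)$. The cut-off $\Lambda$ prevents the Thomas collapse and fixes the three-body parameter [20]. It replaces the hard wall in the hyperradius used in [9].

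We write $T_K=F-X_K$ and $\kappa_\Lambda=(K^2+\tfrac34\Lambda^2)^{1/2}$. The number of trimers with energy below $-K^2$ is $N(K)$, and the total number is $N=\lim_{K\downarrow\kappa_d}N(K)$. For an operator or quadratic form, $n_-$ denotes the largest dimension of a subspace on which it is negative. We also use $y_\pm=\max(\pm y,0)$.

**Only zero angular momentum binds.** Write $1/D=\int_0^\infty e^{-\tau D}d\tau$ and expand $e^{-\tau\mathbf p\cdot\mathbf q}$. Each power $(\mathbf p\cdot\mathbf q)^n$ is a non-negative kernel acting on functions of parity $(-1)^n$. Therefore $X_K\le0$ on odd functions, while on even functions $X_K\ge0$ and $X_K$ decreases with $K$.

For even angular momentum $J\ge2$, the kernel of $X_K$ acting on $p\chi_J(p)$ is $(4/\pi)Q_J(y)$, with $y=(p^2+q^2+K^2)/pq\ge2$. The Legendre function obeys

$$
0<Q_J(y)=2^{-J-1}\int_{-1}^1\frac{(1-x^2)^J\,dx}{(y-x)^{J+1}}\le\frac{16}{15\,y^3}.
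$$

By the Schur test with weight $1/p$, $X_K$ is bounded above in this sector by multiplication with

$$
\frac4\pi\int_0^\infty Q_J(y)\frac pq\,dq\le\frac{4p^4}{15(p^2+K^2)^{3/2}}\le\frac{3p^2}{8(p^2+K^2)^{1/2}}\le\kappa-K .
$$

Equation (3) gives $F(\kappa)\ge F(K)+\kappa-K$. Hence $T_K\ge F(K)$ for every $J\ge1$, and all trimers have $J=0$.

For $J=0$ and $K>\kappa_d$, the operator $T_K$ is a compact perturbation of a strictly positive one. It is norm continuous and strictly increasing in $K$, and it is positive for large $K$. By the min-max principle [21], each negative eigenvalue passes through zero exactly once as $K$ grows. Therefore

$$
N(K)=n_-(T_K). \tag{6}
$$

If $\kappa_d>0$, continuity and monotonicity also give $N=n_-(T_{\kappa_d})$. In what follows $K>0$ and $K\ge\kappa_d$.

**Reduction to one dimension.** We use the substitution of Minlos and Faddeev [22], also employed in [11,15]:

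$$
p=\tfrac2{\sqrt3}K\sinh\xi,\qquad \kappa=K\cosh\xi,\qquad \phi=p\kappa\chi .
$$

The cut-off becomes $\xi<L=\operatorname{arsinh}(\sqrt3\Lambda/2K)$. If $\eta$ corresponds to $q$, the $s$-wave kernel takes the form

$$
\ln\frac{p^2+q^2+pq+K^2}{p^2+q^2-pq+K^2}=h(\xi-\eta)-h(\xi+\eta),\qquad h(t)=\ln\frac{2\cosh t+1}{2\cosh t-1}. \tag{7}
$$

Extend $\phi$ by zero beyond $L$ and then as an odd function, and let $\hat s=-i\,d/d\xi$. Up to a positive factor, $\langle\chi,T_K\chi\rangle$ equals

$$
\big\langle\phi,[1+Z-\lambda(\hat s)]\phi\big\rangle,\qquad Z=\frac{G(\kappa)}{\kappa}\ge-\operatorname{sech}\xi, \tag{8}
$$

where the scalar product is taken over $\xi>0$. The function

$$
\lambda(s)=\frac8{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)}
$$

is the Fourier transform of $4h/(\sqrt3\pi)$. It satisfies $\lambda(s_0)=1$.

**Two convexity inequalities.** The key observation is that both $\lambda$ and $1/\lambda$ are convex in $t=s^2$. For $\lambda$, use the product

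$$
\lambda=\frac{4\pi}{3\sqrt3}\prod_{n\ge1}\Big(1+\frac t{36n^2}\Big)\prod_{n\ge1}\Big(1+\frac t{(2n-1)^2}\Big)^{-1}.
$$

Pair the zero at $t=-36n^2$ with the pole at $t=-(6n-1)^2$. Every resulting factor is positive, decreasing and convex for $t\ge0$, and so is the product.

For $1/\lambda$, put $x=\pi s/6$. Then

$$
\frac1\lambda=\frac{3\sqrt3}{4\pi}f(x),\qquad f(x)=x\coth x+2x\sinh2x .
$$

The expansion $x\coth x=1+2\sum_{n\ge1} x^2/(x^2+\pi^2n^2)$ shows that the second derivative of the first term with respect to $x^2$ is at least $-2/45$. The Taylor series shows that the same derivative of the second term is at least $16/3$. Hence $d^2(1/\lambda)/dt^2>0.16$.

Let $\beta=-d\lambda/dt$ at $t=s_0^2$. Expanding about this point, we obtain for all real $s$

$$
\lambda(s)\ge1-\beta(s^2-s_0^2), \tag{9}
$$

$$
1/\lambda(s)\ge1+\beta(s^2-s_0^2)+0.08\,(s^2-s_0^2)^2 . \tag{10}
$$

At $x=\pi s_0/6=0.52686$ one has $f=2.4184$ and $f'=6.2482$. The constant $c=\beta s_0^2=xf'/2f$ therefore satisfies $0.680<c<0.681$.

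**Local operators.** By (8) and (9),

$$
N(K)\ge n_-(H_+),\qquad H_+=-\frac{d^2}{d\xi^2}-s_0^2+\frac Z\beta\quad\text{on }(0,L), \tag{11}
$$

with Dirichlet conditions at both ends. We now prove the complementary bound

$$
N(K)\le1+n_-(H_-),\qquad H_-=-\frac{d^2}{d\xi^2}-s_0^2+\frac U\beta\quad\text{on }(\tfrac12,\infty), \tag{12}
$$

with a Dirichlet condition at $\xi=\tfrac12$. Here $U=Z/(1+Z)$ for $\xi<L$, and $U=1$ for $\xi>L$. By (8),

$$
U\ge-\frac1{\cosh\xi-1}\ge-\frac2{\xi^2}. \tag{13}
$$

Take $\phi\neq0$ in a subspace on which (8) is negative, and set $\psi=\lambda(\hat s)\phi$. This map is injective, and $\psi$ is odd and smooth. Let $A=\langle\phi,\psi\rangle=\langle\psi,\lambda^{-1}\psi\rangle$. The Cauchy–Schwarz inequality gives

$$
A^2\le\langle\phi,(1+Z)\phi\rangle\int_0^L\frac{|\psi|^2d\xi}{1+Z}<A\int_0^L\frac{|\psi|^2d\xi}{1+Z}.
$$

Dividing by $A$ and using (10), we find

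$$
\int_0^\infty\Big[0.08\,|\psi''+s_0^2\psi|^2+\beta\big(|\psi'|^2-s_0^2|\psi|^2\big)+U|\psi|^2\Big]d\xi<0. \tag{14}
$$

Now impose $\psi(\tfrac12)=0$, which lowers the dimension by at most one. On $(0,d)$ with $d=\tfrac12$, the function $\psi$ vanishes at both ends. The middle term of (14) then has a non-negative integral over this interval, and

$$
\|\psi''+s_0^2\psi\|^2\ge\Big(1-\frac{s_0^2}{4\pi^2}\Big)^2\|\psi''\|^2\ge0.94\,\|\psi''\|^2 .
$$

The Dirichlet Green function gives $|\psi(\xi)|^2\le\xi^2(d-\xi)^2\|\psi''\|^2/(3d)$. With (13), this yields $\int_0^dU|\psi|^2\ge-\|\psi''\|^2/18$. Since $0.08\times0.94>1/18$, the interval $(0,\tfrac12)$ contributes non-negatively to (14). The form of $H_-$ is therefore negative on $\psi$, which proves (12).

**Counting with local operators.** Consider $-d^2/d\xi^2-s_0^2+Y$ on a finite interval $I$. The Prüfer angle of a zero-energy solution, defined by $\tan\theta=s_0\psi/\psi'$, obeys $\theta'=s_0-(Y/s_0)\sin^2\theta$. Sturm's oscillation theorem [23] then gives

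$$
n_-\ge\frac1\pi\int_I\Big(s_0-\frac{Y_+}{s_0}\Big)d\xi-1\qquad\text{(Dirichlet ends)}, \tag{15}
$$

$$
n_-\le\frac1\pi\int_I\Big(s_0+\frac{Y_-}{s_0}\Big)d\xi+1\qquad\text{(Neumann ends)}. \tag{16}
$$

If one end is Dirichlet, the final $1$ in (16) can be replaced by $\tfrac12$.

Cutting an interval with Dirichlet conditions gives a lower bound on $n_-$, and cutting it with Neumann conditions gives an upper bound [21]. A piece on which $U\ge c$ contributes nothing to $n_-(H_-)$. This applies in particular to $\xi>L$. By (13), the total contribution of $Y_-$ for $H_-$ is at most

$$
\frac1{\pi\beta s_0}\int_{1/2}^\infty\frac{d\xi}{\cosh\xi-1}=\frac{\coth\frac14-1}{\pi\beta s_0}<1.46 . \tag{17}
$$

Applying (16) to $(\tfrac12,L)$, we obtain a bound that is independent of $M$:

$$
N(K)\le\frac{s_0}\pi L+2.8 . \tag{18}
$$

For $L\le\tfrac12$ it holds because (12) gives $N(K)\le1$.

## 4 Analysis

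### 4.1 Arbitrary field

Define

$$
W(K)=\int_K^{\kappa_\Lambda}\frac{d\kappa}{\kappa+|G(\kappa)|}=\int_K^{\kappa_\Lambda}\frac{1}{1+|Z|}\frac{d\kappa}\kappa . \tag{19}
$$

This measures the logarithmic range of momenta over which the two-body amplitude is close to its unitary value. We claim that, for all parameters in (1), all $\Lambda$, and all $K>0$ with $K\ge\kappa_d$,

$$
\boxed{\,-3M-2\;\le\;N(K)-\frac{s_0}\pi W(K)\;\le\;4M+5\,.} \tag{20}
$$

The proof uses two algebraic facts. Write $G=P_1(\kappa^2)/P_2(\kappa^2)$, with polynomials of degree at most $M$.

First, for a constant $C>0$, the function $Z-C$ has at most $2M+1$ zeros in $\kappa$, counted with multiplicity. Neighbouring components of $\{Z<C\}$ are separated by at least two of them. This set therefore has at most $M+1$ components in any subinterval of $(0,L)$.

Second, let $k_j$ be the roots of $\Pi(\kappa)=\kappa P_2(\kappa^2)+P_1(\kappa^2)$. There are at most $2M+1$ of them, and

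$$
\frac{4Z}{(1+Z)^2}=1-\frac{\Pi(-\kappa)^2}{\Pi(\kappa)^2}=1-\prod_j\left|\frac{\kappa+k_j}{\kappa-k_j}\right|^2 .
$$

A root with $\operatorname{Re}k_j\ge0$ gives a factor of at least one. A root with $\operatorname{Re}k_j=-\alpha_j<0$ gives a factor between $1-4\alpha_j\kappa/(\kappa+\alpha_j)^2$ and $1$. The left-hand side is thus at most $\sum_j4\alpha_j\kappa/(\kappa+\alpha_j)^2$, and integration gives

$$
\int_K^{\kappa_\Lambda}\frac{Z_+}{(1+Z_+)^2}\frac{d\kappa}\kappa\le2M+1 . \tag{21}
$$

We also note that $d\kappa/\kappa=\tanh\xi\,d\xi$ and $\int_0^\infty(1-\tanh\xi)\,d\xi=\ln2$.

For the lower bound, apply (11) and (15) to the components of $\{Z<c\}$. Since $d\xi\ge d\kappa/\kappa$,

$$
N(K)\ge\frac{s_0}\pi\int_K^{\kappa_\Lambda}\Big(1-\frac{Z_+}c\Big)_+\frac{d\kappa}\kappa-(M+1).
$$

Checking the cases $Z<0$, $0\le Z\le c$ and $Z>c$ shows that

$$
\frac1{1+|Z|}-\Big(1-\frac{Z_+}c\Big)_+\le\Big(1+\frac1c\Big)\frac{Z_+}{(1+Z_+)^2}.
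$$

With (21), we obtain $N(K)\ge(s_0/\pi)W-0.8(2M+1)-M-1$. This implies the left inequality in (20).

For the upper bound, put $c'=c/(1-c)<2.14$ and $\Omega=\{\tfrac12<\xi<L:\ Z<c'\}$. For $\xi>\tfrac12$ outside $\Omega$ we have $U\ge c$. Equations (12), (16) and (17) give

$$
N(K)\le1+(M+1)+1.46+\frac{s_0}\pi|\Omega| .
$$

On $\Omega$,

$$
1\le\frac1{1+|Z|}+\frac1{1-c}\,\frac{Z_+}{(1+Z_+)^2}+\frac K{K+\kappa},
$$

where the last term covers $Z<0$, since $Z\ge-K/\kappa$. Its integral with respect to $d\kappa/\kappa$ is at most $\ln2$. Hence

$$
|\Omega|\le W+\frac{2M+1}{1-c}+2\ln2 .
$$

It follows that $N(K)\le(s_0/\pi)W+3.02M+4.92$, which completes the proof of (20).

The integral $W(K)$ diverges as $K\downarrow\kappa_d$ exactly when $\kappa_d=0$ and $G(0)=0$. *There are infinitely many trimers if and only if $a$ is infinite and there is no dimer.* For example, a resonance with $a_{bg}=0$ and $|a|=\infty$ has $G=R\kappa^2$. Then $W\to\ln(1+1/RK)$ as $\Lambda\to\infty$, which recovers the short-distance cut-off $R$ of a narrow resonance [10,11].

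The remainder in (20) must in general grow linearly with $M$. To see this, take $a_{bg}=0$, $\nu_j=\mu_j^2$ and $\gamma_j=\mu_j/2$. Then

$$
\frac1Z=\frac14\sum_j\operatorname{sech}\ln\frac{\kappa}{\mu_j}.
$$

For widely separated $\mu_j$ we have $Z\ge2$. Thus $1+Z>\lambda(0)=2.42$, and $N=0$ by (8). However, $W\ge\pi M/6$ in the limit $K\to0$, $\Lambda\to\infty$.

### 4.2 Trimers at the zero-crossing

Consider first a single resonance, Eq. (4), and set $b=\min(|a_{bg}|,\ell)$. Thus $b=\ell$ for a broad resonance, $|r_{e0}|\le2|a_{bg}|$, and $b=|a_{bg}|$ otherwise. For either sign of $a_{bg}$ we shall prove

$$
\boxed{\,-2\;\le\;N-\frac{s_0}\pi\ln(1+\Lambda b)\;\le\;\frac72\,,\qquad N=0\ \text{ if }\ \Lambda b\le\tfrac14\,.} \tag{22}
$$

We work at $K=\kappa_d$. With $g=1/(\ell^3\kappa_d^2)=\kappa_d-1/a_{bg}$, Eq. (4) becomes

$$
G=-\kappa_d+g\tanh^2\xi . \tag{23}
$$

**Lower bound.** The function $F$ is increasing and $F(3/2b)>0$, so $\kappa_d<3/(2b)$. Also $Z\le1/(b\kappa)$. For $\Lambda b\ge2$, apply (11) and (15) to the interval $3/(2b)<\kappa<\kappa_\Lambda$. There $1-1/(cb\kappa)>0$, and we obtain

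$$
N\ge\frac{s_0}\pi\Big[\ln\frac{\Lambda b}{\sqrt3}-\frac2{3c}\Big]-1\ge\frac{s_0}\pi\ln(1+\Lambda b)-2 .
$$

For $\Lambda b<2$ the last expression is negative, so the bound is trivial.

**Upper bound.** If $\kappa_d\ge1/(4b)$, then $L\le\ln(1+7\Lambda b)\le\ln(1+\Lambda b)+\ln7$, and (18) gives the result. This covers $a_{bg}>0$, where $\kappa_d\ge1/b$. It also covers $|a_{bg}|\ge\ell$, where $F(1/4\ell)<0$.

In the remaining case $a_{bg}=-b$ and $\kappa_d<1/(4b)$. Equation (23) then gives

$$
G\ge\frac1b\Big(1-\frac54\operatorname{sech}^2\xi\Big).
$$

Hence $U>0$ for $\xi\ge\tfrac12$, and $G\ge0.47/b$ for $\xi\ge1$.

Cut $H_-$ at $\xi=1$. The piece $(\tfrac12,1)$ has no negative eigenvalue, because $s_0/2<\pi/2$. For $\xi>1$ and $\kappa\le1/(5b)$ we have $Z>c'$, so this piece has none either. What remains below $L$ is a single interval, of length at most $[\ln(5b\kappa_\Lambda)]_++\ln2$. Since $b\kappa_\Lambda\le1+\Lambda b$, Eqs. (12) and (16) give

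$$
N\le2+\frac{s_0}\pi\ln\big[10(1+\Lambda b)\big],
$$

which is within (22).

**Absence of trimers.** Equation (23) implies $F\ge(\kappa_d/2+g)\tanh^2\xi$. Both $1/\ell$ and $1/|a_{bg}|=|\kappa_d-g|$ are at most $\max(\kappa_d,g)$. Therefore $F\ge\tanh^2\xi/(2b)$.

On the diagonal, the kernel (7) equals $\ln[(3p^2+K^2)/(p^2+K^2)]\le\frac83\tanh^2\xi$. By (8), $N$ is the number of eigenvalues above one of the non-negative operator $(1+Z)^{-1/2}\lambda(\hat s)(1+Z)^{-1/2}$ on $(0,L)$. This number cannot exceed the trace, so

$$
N\le\frac4{\sqrt3\pi}\cdot\frac83\cdot2b\int_0^L\kappa\,d\xi=\frac{32}{3\pi}\Lambda b .
$$

The right-hand side is below one for $\Lambda b\le\frac14$. This completes the proof of (22).

**Any number of resonances.** At a general zero-crossing, Eq. (2) shows that $G(\kappa)+1/(\ell^3\kappa^2)$ is non-decreasing above $\kappa_d$. Thus (23) holds with $\ge$ in place of $=$. The operator $T_{\kappa_d}$ is then bounded below by that of the single-resonance model with the same $\kappa_d$ and $\ell$. Since $b\le\ell$ in that model, we obtain for every $M$

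$$
\boxed{\,N\le\frac{s_0}\pi\ln(1+\Lambda\ell)+\frac72\,,\qquad N=0\ \text{ if }\ \Lambda\ell\le\tfrac14\,.} \tag{24}
$$

By (22), a broad resonance attains this bound up to an additive constant. The largest possible number of trimers at $a=0$ is therefore given by Efimov's formula with $|a|$ replaced by $\ell$.

**Energies.** We return to Eq. (4). Let $K_1^0\ge K_2^0\ge\dots$ be the trimer wave numbers of the single-channel model with scattering length $a_{bg}$ and the same cut-off. Denote its operator by $T^0_K$. Whenever $K_n^0>\kappa_d$, an $n$th trimer exists at the zero-crossing, and its wave number $K_n$ obeys

$$
0\le1-\Big(\frac{K_n^0}{K_n}\Big)^2\le\frac2{(\ell K_n)^3}. \tag{25}
$$

Existence and the left inequality follow from (6) and $T_K=T_K^0-1/(\ell^3\kappa^2)\le T_K^0$.

For the right inequality, put $K=K_n^0$. Suppose that some $K'$ with $\kappa_d<K'<K_n$ satisfies $K'^2-K^2\ge2/(\ell^3K')$, and let $\kappa'=(K'^2+\tfrac34p^2)^{1/2}$. For $J=0$ the exchange operator decreases with $K$, so

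$$
T_{K'}-T_K^0\ge\kappa'-\kappa-\frac1{\ell^3\kappa'^2}\ge\frac1{\kappa'}\Big[\frac{K'^2-K^2}2-\frac1{\ell^3K'}\Big]\ge0 .
$$

This gives $n\le n_-(T_{K'})\le n_-(T_K^0)\le n-1$, a contradiction. Letting $K'\uparrow K_n$ proves (25).

The single-channel levels form the usual Efimov ladder for $1/|a_{bg}|\ll K_n^0\ll\Lambda$ [3,20]. By (25), the same ladder is present at $a=0$ throughout $1/b\ll K_n\ll\Lambda$.

### 4.3 The three-atom threshold

At a zero-crossing, $E=0$ lies inside the atom-dimer continuum. An Efimov series accumulating there would consist of resonances, which $N$ does not count. We now exclude such a series, for any $M$ and all partial waves.

Let $z=K^2=-E$ and $v=F\chi$. At $z=0$, the function $F$ has finitely many zeros $p_j$ in $(0,\Lambda)$. They are simple, with $\partial_pF(p_j)>0$. We assume that no dimer pole falls exactly at $p=\Lambda$. Let $\Gamma$ be the segment $[0,\Lambda]$, indented below each $p_j$ by a small semicircle.

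As usual, the equation is continued across the atom-dimer cut by deforming the contour [24]. Resonances and embedded bound states near $z=0$ are then non-zero solutions of $v=B_zv$, where

$$
(B_zv)(p,\mathbf n)=\frac1{\pi^2}\int_\Gamma q^2dq\int d\mathbf n'\,\frac{v(q,\mathbf n')}{F(q;z)\,D},\qquad D=p^2+q^2+pq\,\mathbf n\cdot\mathbf n'+z . \tag{26}
$$

Here $F(q;z)=F\big((z+\tfrac34q^2)^{1/2}\big)$, and $B_z$ acts on continuous functions on $\Gamma\times S^2$. The result is the following.

*For every $\varepsilon>0$ there is a $z_0>0$ such that $v=B_zv$ has no non-zero solution with $0<|z|<z_0$ and $|\arg z|\le\pi-\varepsilon$.*

**Expansion at threshold.** In this sector, for small $z$, $|D|$ is bounded below by a constant times $|p|^2+|q|^2+|z|$. Because $a=0$, we have $1/F=-\ell^3\kappa^2[1+O(\kappa^2)]$ at small $\kappa$. The kernel $q^2/(FD)$ is therefore continuous, also at $z=0$, so $B_z$ is compact.

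The $z$-derivative of the kernel is bounded. As $z\to0$ it converges, uniformly when $q$ stays away from zero. Consequently

$$
B_z=B_0+zB_1+o(|z|)
$$

in operator norm.

Suppose that there are normalized solutions $v_n$ at points $z_n\to0$, with $z_n\ne0$. By compactness, a subsequence converges to a non-zero $v=B_0v$. Equation (26) defines $v$ on $[0,\Lambda]$ and extends it analytically to a neighbourhood of each $p_j$.

**The limit has no outgoing wave.** Introduce

$$
(f_1,f_2)_\Gamma=\int_\Gamma q^2dq\int d\mathbf n\,\frac{f_1f_2}{F(q;0)},\qquad v^*(p,\mathbf n)=\overline{v(\bar p,\mathbf n)} .
$$

The operator $B_0$ is symmetric for this bilinear form. The function $v^*$ solves the zero-energy equation with the conjugate contour $\bar\Gamma$.

Insert the equation for $v^*$ in $(v^*,v)_\Gamma$, and the equation for $v$ in $(v^*,v)_{\bar\Gamma}$. The same double integral results in both cases. Their difference is a sum of residues, so

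$$
\sum_j\frac{p_j^2}{\partial_pF(p_j)}\int d\mathbf n\,|v(p_j,\mathbf n)|^2=0 .
$$

Thus $v$ vanishes at every $p_j$, and the contour can be straightened. It follows that $v^*=B_0v^*$. Moreover, $\chi=v/F$ is continuous, non-zero, and $O(p^2)$ at the origin.

**The limit has positive norm.** By symmetry, $(v^*,(B_{z_n}-B_0)v_n)_\Gamma=0$. Dividing by $z_n$ and taking the limit gives $(v^*,B_1v)_\Gamma=0$.

On the other hand, differentiate the kernel and use $v^*=B_0v^*$. At $z=0$ this gives

$$
-(v^*,B_1v)_\Gamma=\int\Big[\frac{dG}{d\kappa^2}+\frac1{2\kappa}\Big]|\chi|^2d^3p+\frac1{\pi^2}\iint\frac{\overline{\chi(\mathbf p)}\chi(\mathbf q)}{D^2}\,d^3p\,d^3q .
$$

All integrals converge, because $\chi=O(p^2)$ and $F^{-2}dG/d\kappa^2$ is bounded at the poles of $G$.

Extend $\chi$ by zero beyond $\Lambda$. The denominator $D$ is symmetric in $\mathbf p$, $\mathbf q$ and $-\mathbf p-\mathbf q$, and $\int_{\mathbb R^3}D^{-2}d^3q=\pi^2/\kappa$. The right-hand side therefore equals

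$$
\int\frac{dG}{d\kappa^2}|\chi|^2d^3p+\frac1{6\pi^2}\iint\frac{|\chi(\mathbf p)+\chi(\mathbf q)+\chi(-\mathbf p-\mathbf q)|^2}{D^2}\,d^3p\,d^3q .
$$

This is strictly positive, since $dG/d\kappa^2\ge1/(\ell^3\kappa^4)$ by (2). The contradiction proves the claim.

## 5 Summary

We have counted the bound states of three bosons in a zero-range model with any number of Feshbach resonances. Convexity of the Efimov kernel in $s^2$ encloses the exact integral equation between two local problems. The resulting formula (20) expresses the number of trimers through the two-body phase shift. Its remainder depends only on the number of resonances, and the linear dependence on that number cannot be improved.

At a zero-crossing the number of trimers is finite, none has non-zero angular momentum, and no series of resonances accumulates at the three-atom threshold. This establishes the negative finding of [9] without the adiabatic approximation and for any number of channels.

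A finite Efimov ladder can nevertheless survive. For a single resonance it occupies distances between $1/\Lambda$ and $\min(|a_{bg}|,\ell)$, a region not examined in [9]. For any number of resonances its length is bounded in terms of the higher-order parameter $\ell$ alone, and this bound is sharp up to an additive constant.

The results concern the zero-range model with a sharp cut-off, and the numerical constants are not optimal. A long ladder requires $\ell$ to be much larger than the range of the forces. When the two lengths are comparable, the detailed spectrum depends on short-range physics that the model omits.
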